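\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{definitionintro}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Log}{\operatorname{Log}}
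\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{Id}}

\title{Isomorphism problems in positive characteristic, up to class $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C05, 16S34, 20D15, 17B35, 18M70}
\keywords{Modular isomorphism problem, $p$-groups, enveloping algebras, Lazard correspondence, positive characteristic.}

\begin{document}

\begin{abstract}
The modular isomorphism problem asks how much of a finite $p$-group $G$ can be read from the algebra $\Fp G$. The classical general results recover quotients of $G$ of nilpotency class at most three. We prove that, for every prime $p$, the algebra $\Fp G$ determines $G/\gamma_2(G)^p\gamma_{p+1}(G)$. This solves the problem for all groups of class at most $p$ whose commutator subgroup has exponent dividing $p$. These include the metabelian groups of exponent $p$ and the groups of maximal class of order at most $p^{p+1}$. We also prove that, in characteristic $p$, a finite dimensional Lie algebra of class at most $p$ is determined by its enveloping algebra, and this bound is optimal.
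\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ and $H$ be finite $p$-groups. The \textit{modular isomorphism problem} asks whether an isomorphism of algebras $\Fp G\cong \Fp H$ forces $G\cong H$. It goes back to the work of W. E. Deskins \cite{Des56} and to the list of problems of R. Brauer \cite{Bra63}; its history is told in \cite{Mar22}. Over the $p$-adic integers the answer is positive, by a theorem of K. Roggenkamp and L. Scott \cite{RS87}. Over $\Fp$ some hypothesis is needed: D. Garc\'ia-Lucas, L. Margolis and \'A. del R\'io found in \cite{GMR22} a counterexample with $p=2$, of class $3$, whose commutator subgroup is cyclic of order $4$.

\medskip

\textbf{An overview of the known quotients.} The most general positive results state that a canonical quotient of $G$ is determined by $\Fp G$. Let $\gamma_n(G)$ be the lower central series and let $D_n(G)$ be the Jennings--Zassenhaus series. Deskins recovered $G/\gamma_2(G)$. Then I. B. S. Passi and S. K. Sehgal recovered $G/D_3(G)$ in \cite{PS72}, and R. Sandling recovered the larger quotient $G/\gamma_2(G)^p\gamma_3(G)$ in \cite{San89}. For odd $p$, M. Hertweck recovered $G/D_4(G)$ in \cite{Her07}. All these quotients have class at most three.

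\medskip

Beyond them, the results known to us require further assumptions on the structure of $G$. For instance, L. Margolis and M. Stanojkovski treat several families of class three in \cite{MS22}. In higher class, C. Bagi\'nski and A. Caranti treat in \cite{BC88} the groups of maximal class of order at most $p^{p+1}$ which have an abelian maximal subgroup.

\medskip

\textbf{The operadic point of view.} The analogous question for Lie algebras asks whether the associative algebra $U(\g)$ determines $\g$. In characteristic zero, R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra proved in \cite{CPRW24} that it does when $\g$ is nilpotent. They correct an associative isomorphism step by step, using a retraction of the associative operad onto the Lie operad. This retraction is obtained by averaging over the symmetric groups. In characteristic $p$ it does not exist in arity $p$, and the theorem itself is false, see \cite{RU07,SU11}.

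\medskip

B. Le Grignou and V. Roca i Lucio explain in \cite{LGRL23} how to carry out operadic calculus without averaging. They work with objects which are planar on the steps of a filtration. On each step one can then make non-equivariant choices, using the order of the inputs, and the filtration absorbs the error. What remains of the symmetric groups takes the form of divided power operations.

\medskip

Our argument resembles this approach in three places. We extend the retraction to weight $p$ by a non-equivariant choice, which uses an order on the generators. We ask it to be compatible with an automorphism only on one step of the filtration at a time. Finally, we split off the power operations $x\mapsto x^{p^n}$ of a group and treat them as extra central generators, placed in the last step of the filtration.

\medskip

\textbf{Main results.} We work with finitely generated pro-$p$ groups and their completed group algebras. This includes finite $p$-groups and their group algebras.

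\begin{definitionintro}[Truncated group algebra]
Let $I$ be the augmentation ideal of $\Fp[[G]]$ and let $J$ be the ideal generated by the commutators $ab-ba$. We set
\[
A(G)\coloneqq \Fp[[G]]\Big/\sum_{a+b=p-1}I^aJI^b~,\qquad N(G)\coloneqq\gamma_2(G)^p\,\gamma_{p+1}(G)~.
\]
\end{definitionintro}

The algebra $A(G)$ depends only on the algebra $\Fp[[G]]$, since $I$ is its unique maximal ideal.

\begin{theoremintro}[Theorem \ref{thm: groups}]
Let $p$ be any prime and let $G,H$ be finitely generated pro-$p$ groups. Then $A(G)\cong A(H)$ if and only if $G/N(G)\cong H/N(H)$. In particular, $\Fp[[G]]$ determines $G/\gamma_2(G)^p\gamma_{p+1}(G)$ and $G/D_{p+1}(G)$.
\end{theoremintro}

For finite $2$-groups, the last sentence is Sandling's theorem. For every odd $p$, it strictly extends the results of Passi--Sehgal, Sandling and Hertweck quoted above. There is no restriction on the number of generators of $G$, nor on the exponent of its abelianization.

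\begin{theoremintro}[Corollaries \ref{cor: MIP} and \ref{cor: families}]
The modular isomorphism problem has a positive answer for every finite $p$-group of class at most $p$ whose commutator subgroup has exponent dividing $p$. This covers:
\begin{enumerate}
\item the groups of exponent $p$ and class at most $p$;
\item the metabelian groups of exponent $p$;
\item the groups of maximal class of order at most $p^{p+1}$;
\item the unitriangular groups $\mathrm{UT}_n(\mathbb F_{p^r})$ with $n\leq p+1$.
\end{enumerate}
\end{theoremintro}

For Lie algebras, we find the exact range in which the theorem of \cite{CPRW24} survives.

\begin{theoremintro}[Theorem \ref{thm: Lie} and Example \ref{ex: sharp}]
Over a field of characteristic $p$, a finite dimensional nilpotent Lie algebra of class at most $p$ is determined by its universal enveloping algebra. This fails in class $p+1$.
\end{theoremintro}

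These results do not settle the modular isomorphism problem for all groups of odd order. They concern the prime field, and they give no information on $\gamma_2(G)^p$. Example \ref{ex: restricted} shows that the analogous problem for restricted Lie algebras has a negative answer in class two as soon as commutators may have non-zero $p$-th powers.

\medskip

The inductive correction of Section \ref{sec: rigidity} is modelled on \cite{CPRW24}. Working below weight $p$ is classical, both for groups \cite{Laz54} and in homotopy theory \cite{Ani89,CH26}. The additions made here are the passage through weight $p$ and the treatment of power relations of arbitrary order. The proofs use no theorem of \cite{CPRW24} or \cite{LGRL23}.

\subsection*{Notations and conventions}

\begin{enumerate}
\item \textit{Truncated series.} We fix a prime $p$ and set
\[
E(z)\coloneqq\sum_{j=0}^{p-1}\frac{z^j}{j!}~,\qquad \Log(1+z)\coloneqq\sum_{j=1}^{p-1}\frac{(-1)^{j-1}z^j}{j}~.
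\]
In the commutative ring $\Z_{(p)}[a,b]$, modulo monomials of degree at least $p$, the polynomials $E$ and $\Log$ are mutually inverse and satisfy
\begin{equation}\label{eq: functional}
E(a+b)=E(a)E(b)~,\qquad \Log\big((1+a)(1+b)\big)=\Log(1+a)+\Log(1+b)~.
\end{equation}

\item \textit{Pro-$p$ groups.} Subgroups and ideals are closed, generation is topological, and morphisms are continuous. We write $M^p$ for the subgroup generated by the $p$-th powers of a group $M$. We have $D_n(G)=\prod_{ip^j\geq n}\gamma_i(G)^{p^j}$, so that $D_{p+1}(G)=G^{p^2}N(G)$.

\medskip

\item \textit{The Lazard correspondence.} Let $\mathfrak n$ be a finite Lie algebra over $\Fp$ of class less than $p$. The Baker--Campbell--Hausdorff formula makes $\mathfrak n$ a group, whose subgroups are exactly the Lie subalgebras of $\mathfrak n$. See \cite{Laz54}.
\end{enumerate}

\section{Truncated algebras and the planar retraction}\label{sec: retraction}

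This section sets up the free associative algebra truncated above weight $p$, enlarged by central generators, and constructs a retraction onto its Lie elements. In Sections \ref{sec: retraction} and \ref{sec: rigidity}, $\kk$ is any field of characteristic $p$.

\subsection{Truncated algebras}
Let $V$ be a vector space with an ordered basis $X_1,\dots,X_d$, and let $K$ be a finite dimensional vector space.

\begin{definition}[Truncated algebras]
Let $T=\bigoplus_{n=1}^{p}V^{\otimes n}$ be the free non-unital associative algebra on $V$ modulo the words of length greater than $p$. Let $L\subset T$ be the Lie subalgebra generated by $V$. We set
\[
\TT\coloneqq T\oplus K~,\qquad \LL\coloneqq L\oplus K~,\qquad\text{with}\quad K\cdot\TT=\TT\cdot K=0~.
\]
We give $V^{\otimes n}$ the weight $n$ and $K$ the weight $p$. A subscript $\geq n$ denotes the part of weight at least $n$.
\end{definition}

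Thus $L$ is the free nilpotent Lie algebra of class $p$ on $V$, and $\TT_{\geq p}$ annihilates $\TT$ on both sides. For a subset $\Ss$ of $\TT$, we denote by $\langle\Ss\rangle$ the two-sided associative ideal that it generates.

\begin{definition}[Unipotent automorphisms]
A \textit{unipotent automorphism} is an algebra automorphism of $T$ which is the identity on $T/T_{\geq2}$, extended to $\TT$ by the identity of $K$. It is a \textit{unipotent Lie automorphism} if it also preserves $L$.
\end{definition}

A linear operator \textit{raises weights} if it sends elements of weight at least $n$ to elements of weight at least $n+1$, for all $n$. The $p$-th power of such an operator on $\TT$ is zero. If $\varphi$ is unipotent, then $\varphi-\id$ raises weights.

\begin{lemma}\label{lemma: log}\leavevmode
\begin{enumerate}
\item Let $\varphi$ be a unipotent automorphism. Then $\delta=\Log(\varphi)$ is a derivation of $\TT$ which raises weights, preserves $T$ and vanishes on $K$. Moreover $\varphi=E(\delta)$.
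\item Let $\partial$ be a derivation of the Lie algebra $\LL$ which raises weights, preserves $L$ and vanishes on $K$. Then $E(\partial)$ is the restriction to $\LL$ of a unipotent Lie automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the product of $\TT$, and consider the commuting operators $a=(\varphi-\id)\otimes\id$ and $b=\id\otimes(\varphi-\id)$. We have $\varphi\, m=m\,(1+a)(1+b)$. For weight reasons, $m$ vanishes on the image of any monomial of degree at least $p$ in $a,b$. Hence \eqref{eq: functional} gives $\delta\, m=m\,(\delta\otimes\id+\id\otimes\delta)$. The equality $\varphi=E(\delta)$ holds because $(\varphi-\id)^p=0$, and the remaining claims of (1) are clear.

The same argument, applied to the bracket and to the first identity of \eqref{eq: functional}, shows that $E(\partial)$ is an automorphism of the Lie algebra $\LL$. It is the restriction of the unipotent automorphism defined by $X_i\mapsto E(\partial)(X_i)$.
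\end{proof}

\subsection{The planar retraction}
For a Lie algebra $\g$, let $U_{<p}(\g)\subset U(\g)$ be the span of the products of fewer than $p$ elements of $\g$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is an isomorphism
\[
\bigoplus_{n<p}\mathrm{Sym}^n(\g)\cong U_{<p}(\g)~.
\]
It commutes with morphisms and with derivations of Lie algebras. Hence so does the projection $e_\g:U_{<p}(\g)\to\g$ onto the summand $n=1$. Applying this to free Lie algebras, we find multilinear Lie polynomials $e_n$, for $1\leq n<p$, such that
\[
e_\g(l_1\cdots l_n)=e_n(l_1,\dots,l_n)\qquad\text{for all } l_1,\dots,l_n\in\g~.
\]

Let $\mathfrak f$ be the free Lie algebra on $V$, so that $U(\mathfrak f)$ is the tensor algebra. The subspace $U_{<p}(\mathfrak f)$ is graded by the weight and $e_{\mathfrak f}$ preserves this grading. This subspace contains $V^{\otimes n}$ for $n<p$. In weight $p$, the Poincar\'e--Birkhoff--Witt theorem gives
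\[
V^{\otimes p}=\big(V^{\otimes p}\cap U_{<p}(\mathfrak f)\big)\oplus P~,
\]
where $P$ is spanned by the ordered words $X_{i_1}\cdots X_{i_p}$ with $i_1\leq\dots\leq i_p$.

\begin{definition}[Planar retraction]
The \textit{planar retraction} is the linear map $e:\TT\to\LL$ which equals $e_{\mathfrak f}$ on $V^{\otimes n}\cap U_{<p}(\mathfrak f)$ for $1\leq n\leq p$, vanishes on $P$, and is the identity on $K$.
\end{definition}

By construction, $e$ preserves weights, sends $T$ to $L$, and is the identity on $\LL$.

\begin{proposition}\label{prop: retraction}\leavevmode
\begin{enumerate}
\item For $l\in\LL$ and $u\in\TT$, we have $e([l,u])=[l,e(u)]$.
\item Let $\Ss\subset\LL_{\geq2}$ be a Lie ideal of $\LL$. Then
\[
e\big(\TT\langle\Ss\rangle+\langle\Ss\rangle\TT\big)\subset[\LL,\Ss]\qquad\text{and}\qquad e(\langle\Ss\rangle)=\Ss~.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we may take $l$ and $u$ homogeneous. If their total weight exceeds $p$, both sides vanish. Otherwise both have weight less than $p$. Then $u$ lies in $U_{<p}(\mathfrak f)$, and the claim holds because $e_{\mathfrak f}$ commutes with $\ad l$.

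For (2), we first check that $e(l_1\cdots l_n)=e_n(l_1,\dots,l_n)$ for $l_1,\dots,l_n\in\LL$ and $2\leq n<p$. We may take the $l_i$ homogeneous. If their total weight exceeds $p$, both sides vanish. Otherwise they all lie in $L$, and this is the formula for $e_{\mathfrak f}$.

Now $\TT\langle\Ss\rangle+\langle\Ss\rangle\TT$ is spanned by the elements $asb$, where $s\in\Ss$ and $a,b$ are words in the $X_i$ of total length $r\geq1$. If $r\geq p-1$, then $asb=0$, since $s$ has weight at least $2$. If $r\leq p-2$, then $e(asb)$ is a multilinear Lie polynomial of degree $r+1\geq2$ with $s$ among its arguments. It therefore lies in $[\LL,\Ss]$. The last equality follows, because $\langle\Ss\rangle=\Ss+\TT\langle\Ss\rangle+\langle\Ss\rangle\TT$.
\end{proof}

\begin{remark}
The use of an order cannot be avoided. A retraction natural in $V$ would make $\mathrm{Lie}(p)$ a direct summand of the regular representation of $\mathbb S_p$. This is impossible, as its dimension $(p-1)!$ is prime to $p$. Proposition \ref{prop: retraction} holds all the same, because the non-equivariant choice is confined to the last step of the filtration.
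\end{remark}

\section{From associative automorphisms to Lie automorphisms}\label{sec: rigidity}

We now show that two Lie ideals are conjugate as soon as the associative ideals that they generate are conjugate. The result on enveloping algebras follows directly.

\subsection{The rigidity theorem}

\begin{theorem}\label{thm: rigidity}
Let $\RR,\RR'\subset\LL_{\geq2}$ be Lie ideals of $\LL$. Suppose that a unipotent automorphism $\varphi$ satisfies $\varphi(\langle\RR\rangle)=\langle\RR'\rangle$. Then there is a unipotent Lie automorphism $\theta$ such that $\theta(\RR)=\RR'$.
\end{theorem}

\begin{proof}
The ideals $\RR$ and $\RR'$ agree modulo $\LL_{\geq2}$. If they agree modulo $\LL_{\geq n}$, Lemma \ref{lemma: step} below gives a unipotent Lie automorphism $\theta$ such that $\theta(\RR)$ and $\RR'$ agree modulo $\LL_{\geq n+1}$. The hypothesis of the theorem still holds when $\RR$ and $\varphi$ are replaced by $\theta(\RR)$ and $\varphi\theta^{-1}$. We conclude by induction, since $\LL_{\geq p+1}=0$.
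\end{proof}

\begin{lemma}\label{lemma: step}
Under the hypothesis of Theorem \ref{thm: rigidity}, suppose that $\RR+\LL_{\geq n}=\RR'+\LL_{\geq n}$ for some $n\geq2$. Then there is a unipotent Lie automorphism $\theta$ such that $\theta(\RR)+\LL_{\geq n+1}=\RR'+\LL_{\geq n+1}$.
\end{lemma}

\begin{proof}
Let $\delta=\Log(\varphi)$ and let $\partial$ be the restriction of $e\delta$ to $\LL$. By Lemma \ref{lemma: log} and Proposition \ref{prop: retraction}(1), for $a,b\in\LL$ we have
\[
\partial[a,b]=e\big([\delta a,b]+[a,\delta b]\big)=[\partial a,b]+[a,\partial b]~.
\]
So $\partial$ is a derivation of $\LL$. It raises weights, preserves $L$ and vanishes on $K$. Let $\theta$ be the unipotent Lie automorphism which extends $E(\partial)$. We set
\begin{align*}
\Ss&\coloneqq\RR+\LL_{\geq n}=\RR'+\LL_{\geq n}~,&\Ss^+&\coloneqq[\LL,\Ss]+\LL_{\geq n+1}~,\\
\mathfrak b&\coloneqq\langle\Ss\rangle+\TT_{\geq n}~,&\mathfrak b^+&\coloneqq\TT\mathfrak b+\mathfrak b\TT+\TT_{\geq n+1}~.
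\end{align*}
Proposition \ref{prop: retraction}(2) gives $e(\mathfrak b)=\Ss$ and $e(\mathfrak b^+)\subset\Ss^+$.

\medskip

We have $\mathfrak b=\langle\RR\rangle+\TT_{\geq n}=\langle\RR'\rangle+\TT_{\geq n}$. Hence $\varphi$ preserves $\mathfrak b$ and $\mathfrak b^+$, and so does $\delta$, which is a polynomial in $\varphi$. It follows that $\partial(\Ss)\subset e(\mathfrak b)=\Ss$. Since $\partial$ is a derivation, it also preserves $\Ss^+$, and so does $\theta$.

\medskip

We claim that
\begin{equation}\label{eq: intertwine}
e(\delta u)\equiv\partial\, e(u)\pmod{\Ss^+}\qquad\text{for all }u\in\mathfrak b~.
\end{equation}
As $\mathfrak b=\Ss+\mathfrak b^++\TT_{\geq n}$, there are three cases to check.
\begin{enumerate}
\item If $u\in\Ss$, the two sides are equal by definition of $\partial$.
\item If $u\in\mathfrak b^+$, both sides lie in $\Ss^+$.
\item If $u\in\TT_{\geq n}$, both sides lie in $\LL_{\geq n+1}$.
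\end{enumerate}

\medskip

Iterating \eqref{eq: intertwine} gives $e(\delta^ju)\equiv\partial^je(u)$ for all $j$. Therefore $e(\varphi u)\equiv\theta\, e(u)$ modulo $\Ss^+$, for all $u\in\mathfrak b$. Let $u$ range over $\langle\RR\rangle$. Then $e(u)$ ranges over $\RR$ and $e(\varphi u)$ ranges over $\RR'$. We obtain
\[
\theta(\RR)+\Ss^+=\RR'+\Ss^+~.
\]
Finally, $\Ss^+$ is contained in $\RR+\LL_{\geq n+1}$ and in $\RR'+\LL_{\geq n+1}$, because $\RR$ and $\RR'$ are ideals. Since $\theta(\Ss^+)=\Ss^+$, it is also contained in $\theta(\RR)+\LL_{\geq n+1}$. So we may replace $\Ss^+$ by $\LL_{\geq n+1}$ on both sides.
\end{proof}

\subsection{Enveloping algebras}

\begin{theorem}\label{thm: Lie}
Let $\g,\h$ be finite dimensional Lie algebras over $\kk$ such that $U(\g)\cong U(\h)$ as associative algebras. Then $\g/\gamma_{p+1}(\g)\cong\h/\gamma_{p+1}(\h)$. If $\g$ is nilpotent of class at most $p$, then $\g\cong\h$.
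\end{theorem}

\begin{proof}
Let $f:U(\g)\to U(\h)$ be an isomorphism and let $\epsilon$ be the augmentation of $U(\h)$. The assignment $x\mapsto x-\epsilon f(x)$, for $x\in\g$, defines an automorphism of $U(\g)$. Precomposing $f$ with it, we may assume that $f$ matches the augmentation ideals $I_\g$ and $I_\h$. Then $f$ identifies $\g/[\g,\g]=I_\g/I_\g^2$ with $\h/[\h,\h]$. We call this space $V$, and we take $K=0$.

Lifting a basis of $V$ to $\g$ and to $\h$ gives presentations $\g/\gamma_{p+1}(\g)\cong L/\RR$ and $\h/\gamma_{p+1}(\h)\cong L/\RR'$, with $\RR,\RR'\subset L_{\geq2}$. By the universal property of enveloping algebras,
\[
I_\g/I_\g^{p+1}\cong T/\langle\RR\rangle~,\qquad I_\h/I_\h^{p+1}\cong T/\langle\RR'\rangle~.
\]
The isomorphism induced by $f$ lifts to an endomorphism $\varphi$ of $T$, which is the identity on $T/T_{\geq2}$. Thus $\varphi$ is a unipotent automorphism and $\varphi(\langle\RR\rangle)=\langle\RR'\rangle$. Theorem \ref{thm: rigidity} gives $L/\RR\cong L/\RR'$.

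For the last claim, $\dim\g=\dim\h$, since this number is the Gelfand--Kirillov dimension of the enveloping algebra. So $\gamma_{p+1}(\g)=0$ forces $\gamma_{p+1}(\h)=0$.
\end{proof}

\begin{example}\label{ex: sharp}
The bound is optimal, by a construction of a known kind; compare \cite{RU07}. Let $W=\kk[t]/(t^{p+1})$, seen as an abelian Lie algebra. Let $\g$ and $\h$ be the semi-direct products of $W$ with the abelian Lie algebra $\kk x\oplus\kk y$, where $y$ acts as multiplication by $t$, and where $x$ acts as $0$ in $\g$ and as multiplication by $t^p$ in $\h$. Both have class $p+1$. Their centers have dimensions $2$ and $1$. Since $\ad(y^p)=(\ad y)^p$, the substitution $x\mapsto x+y^p$ defines an isomorphism $U(\h)\cong U(\g)$.
\end{example}

\section{A Lie model for groups of class $p$}\label{sec: model}

The Lazard correspondence stops at class $p-1$. In this section we show that the relations of a group can still be encoded by a Lie ideal of $\LL$ up to class $p$, with the power relations recorded in $K$. From now on $\kk=\Fp$.

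\subsection{The commutator subgroup}
Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$, and write $\gamma_n=\gamma_n(F)$ and $N=N(F)$. The algebra $\Lambda=\Fp[[F]]$ is the algebra of non-commutative power series in the elements $\xi_i=x_i-1$. In the rest of the paper, $I$ and $J$ denote its augmentation ideal and its commutator ideal. The morphism
\[
\mu:\Lambda\longrightarrow\Fp\oplus T~,\qquad x_i\longmapsto E(X_i)~,
\]
is surjective with kernel $I^{p+1}$.

\begin{lemma}\label{lemma: integrality}
Let $a,b\in L$.
\begin{enumerate}
\item For all $u\in\TT$, we have $E(a)\,u\,E(a)^{-1}=E(\ad a)(u)$.
\item If $a-b\in L_{\geq2}$, then $E(a)E(b)^{-1}\in E(L_{\geq2})$.
\item The set $E(\LL_{\geq2})$ is a subgroup of $1+\TT$. Its subgroups which are normalized by $\mu(F)$ are exactly the sets $E(\RR)$, where $\RR\subset\LL_{\geq2}$ is a Lie ideal of $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
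Let $\widetilde L\subset\widetilde T$ be the analogues of $L\subset T$ over $\Z_{(p)}$. By the Poincar\'e--Birkhoff--Witt theorem, $\widetilde L$ is a direct summand of $\widetilde T$. We lift $a$ and $b$ to $\widetilde L$, with equal linear parts in the case of (2). Over $\mathbb Q$ we have
\[
\exp(a)=E(a)\,\big(1+a^p/p!\big)~.
\]
The element $a^p$ has weight $p$. So it is central, and it depends only on the linear part of $a$.

Conjugation by $E(a)$ on $\widetilde T$ is therefore $\exp(\ad a)$, which equals $E(\ad a)$ since $(\ad a)^p=0$. This proves (1), the case $u\in K$ being trivial.

In the situation of (2), the element $v=E(a)E(b)^{-1}$ equals $\exp(a)\exp(-b)$ and lies in $1+\widetilde T_{\geq2}$. Since $(v-1)^p=0$, its logarithm is $\Log(v)$, which lies in $\widetilde T$. It is a rational Lie element by the Baker--Campbell--Hausdorff formula, so it lies in $\widetilde L_{\geq2}$. Reducing modulo $p$ gives (2).

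The same computation shows that the injective map $E:\LL_{\geq2}\to1+\TT$ carries the Baker--Campbell--Hausdorff law to the product. The Lie algebra $\LL_{\geq2}$ has class at most $p/2$. By the Lazard correspondence, the subgroups of $E(\LL_{\geq2})$ are the images of the Lie subalgebras $\RR\subset\LL_{\geq2}$. By (1), $E(\RR)$ is normalized by $\mu(F)$ if and only if $\RR$ is stable under every $E(\ad X_i)$. Since $\ad X_i=\Log(E(\ad X_i))$, this means that $\RR$ is an ideal of $\LL$.
\end{proof}

\begin{lemma}\label{lemma: commutator}
The map $\mu$ induces an isomorphism $\gamma_2/N\cong E(L_{\geq2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: integrality}(1), $\mu(x_ix_jx_i^{-1}x_j^{-1})=E(a)E(X_j)^{-1}$ with $a=E(\ad X_i)(X_j)$. This lies in $E(L_{\geq2})$ by Lemma \ref{lemma: integrality}(2). Since $E(L_{\geq2})$ is a group normalized by $\mu(F)$, it contains $\mu(\gamma_2)$. The map $\mu$ kills $\gamma_{p+1}$. It also kills $\gamma_2^p$, because $(1+u)^p=1+u^p=1$ for $u\in T_{\geq2}$.

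By the Magnus--Witt theorem, $\gamma_n/\gamma_{n+1}$ is the weight $n$ part of the free Lie algebra over $\Z_p$ on $d$ generators. As $\gamma_2/N$ has exponent dividing $p$, its order is at most $|L_{\geq2}|$. On the other hand, $\mu$ sends an $n$-fold commutator of the $x_i$ to $1$ plus the corresponding bracket of the $X_i$, modulo higher weights. So $\mu(\gamma_2)$ has order at least $|L_{\geq2}|$.
\end{proof}

\subsection{Power operations as central generators}
We fix $q_1,\dots,q_d\in\{p,p^2,\dots\}\cup\{\infty\}$. Let $\Gamma\subset F$ be the subgroup generated by $\gamma_2$ and by the $x_i^{q_i}$ with $q_i<\infty$.

\medskip

The algebra $S=\Lambda/J$ is the commutative power series ring in the $\xi_i$. Let $\mathfrak m$ be its maximal ideal, and let $\mathfrak q$ be the ideal generated by the $\xi_i^{q_i}=x_i^{q_i}-1$ with $q_i<\infty$. Let $\QQ\subset\Lambda$ be the preimage of $\mathfrak q$. Then $\Lambda/\QQ=\Fp[[F/\Gamma]]$ and $\Gamma=F\cap(1+\QQ)$. We take
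\[
K\coloneqq\mathfrak q/\mathfrak m\mathfrak q~.
\]
It has a basis made of the classes $t_i$ of the $\xi_i^{q_i}$. The class of $a\in\QQ$ in $K$ is $\sum_i\kappa_i(a)t_i$, where $\kappa_i(a)$ is the coefficient of $\xi_i^{q_i}$ in the image of $a$ in $S$.

\begin{definition}[Comparison map]
The \textit{comparison map} is the linear map
\[
\Psi:\QQ\longrightarrow\TT~,\qquad \Psi(a)\coloneqq\mu(a)+\sum_{q_i<\infty}\kappa_i(a)\,\big(t_i-\mu(\xi_i)^{q_i}\big)~.
\]
For $g\in\Gamma$, we set $\nu(g)\coloneqq1+\Psi(g-1)$.
\end{definition}

The difference $\Psi-\mu$ vanishes on $J+I\QQ+\QQ I$ and takes values in $\TT_{\geq p}$. Hence $\Psi$ is a morphism of $\Lambda$-bimodules, where $\Lambda$ acts on $\TT$ through $\mu$, and $\Psi(ab)=\Psi(a)\Psi(b)$ for $a,b\in\QQ$. It follows that $\nu:\Gamma\to1+\TT$ is a morphism of groups, compatible with conjugation by $F$. It agrees with $\mu$ on $\gamma_2$, and $\nu(x_i^{q_i})=1+t_i$.

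\begin{proposition}\label{prop: model}
Let $R$ be a normal subgroup of $F$ such that $R\gamma_2=\Gamma$. Let $\mathfrak r$ be the kernel of $\Lambda\to A(F/R)$. There is a Lie ideal $\RR\subset\LL_{\geq2}$ of $\LL$ such that
\[
\nu(R)=E(\RR)~,\qquad RN=\nu^{-1}(E(\RR))~,\qquad \Psi(\mathfrak r)=\langle\RR\rangle~.
\]
\end{proposition}

\begin{proof}
Every element of $\Gamma$ has the form $w\prod_{q_i<\infty}x_i^{q_ia_i}$, with $w\in\gamma_2$ and $a_i\in\Z_p$. Its image under $\nu$ is $\mu(w)+\sum_ia_it_i$. By Lemma \ref{lemma: commutator}, we get $\nu(\Gamma)=E(\LL_{\geq2})$, and $\ker\nu$ is generated by $N$ and the $x_i^{pq_i}$. The first equality now follows from Lemma \ref{lemma: integrality}(3).

Since $R\gamma_2=\Gamma$, there are $w_i\in\gamma_2$ with $x_i^{q_i}\in w_iR$. Then $x_i^{pq_i}\in w_i^pR\subset RN$. So $N\subset\ker\nu\subset RN$, which gives the second equality.

The ideal $\mathfrak r\subset\QQ$ is generated by $R-1$ and by $\sum_{a+b=p-1}I^aJI^b$. The latter ideal lies in $J\cap I^{p+1}$, so $\Psi$ kills it. Hence $\Psi(\mathfrak r)$ is the ideal of $\TT$ generated by the elements $E(r)-1$, for $r\in\RR$. Each of them is $r$ times a unit of $\Fp\oplus\TT$, so this ideal is $\langle\RR\rangle$.
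\end{proof}

\subsection{Admissible automorphisms}

\begin{definition}[Admissible automorphism]
An automorphism $\varphi$ of the algebra $\Lambda$ is \textit{admissible} if $\varphi(\QQ)=\QQ$ and if it induces the identity on $I/I^2$ and on $K$. We then denote by $\overline\varphi$ the unipotent automorphism of $\TT$ characterized by $\overline\varphi\,\mu=\mu\,\varphi$.
\end{definition}

For such a $\varphi$ we have $\kappa_i\varphi=\kappa_i$, and $\overline\varphi$ fixes $\TT_{\geq p}$ pointwise. Therefore
\begin{equation}\label{eq: equivariance}
\Psi\,\varphi=\overline\varphi\,\Psi~.
\end{equation}

\begin{lemma}\label{lemma: normalization}
Let $\varphi$ be an automorphism of $\Lambda$ such that $\varphi(\QQ)=\QQ$. There is an automorphism $\alpha$ of the group $F$ such that $\alpha(\Gamma)=\Gamma$ and such that $\alpha^{-1}\varphi$ is admissible.
\end{lemma}

\begin{proof}
The automorphism $\varphi$ preserves $J$, so it acts on $S$ and preserves $\mathfrak q$. Let $f_i\in\mathfrak m$ be the image of $\xi_i$. Set $m_{ij}=1$ if $q_j\leq q_i$, and $m_{ij}=q_j/q_i$ otherwise. Thus $m_{ij}=\infty$ exactly when $q_i<q_j=\infty$.

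If $q_i<\infty$, then $f_i^{q_i}$ lies in the monomial ideal $\mathfrak q$. Since the ground field is $\Fp$,
\[
f_i^{q_i}=f_i(\xi_1^{q_i},\dots,\xi_d^{q_i})~.
\]
Hence, for all $i$ and $j$, the coefficient of $\xi_j^s$ in $f_i$ vanishes for $s<m_{ij}$. When $m_{ij}<\infty$, let $c_{ij}\in\{0,\dots,p-1\}$ be the coefficient of $\xi_j^{m_{ij}}$ in $f_i$. Then $\varphi$ acts on $I/I^2$ and on $K$ by
\begin{equation}\label{eq: linear}
\xi_i\longmapsto\sum_{q_j\leq q_i}c_{ij}\,\xi_j~,\qquad t_i\longmapsto\sum_{q_i\leq q_j<\infty}c_{ij}\,t_j~.
\end{equation}

Define an endomorphism of $F$ by $\alpha(x_i)=\prod_jx_j^{c_{ij}m_{ij}}$, where the product runs over the $j$ with $m_{ij}<\infty$. In $S$ we have
\[
\alpha(\xi_i)=\prod_j\big(1+\xi_j^{m_{ij}}\big)^{c_{ij}}-1~.
\]
If $q_i<\infty$, then $q_j$ is finite and divides $q_im_{ij}$ for every $j$ in this product. So $\alpha(\mathfrak q)\subset\mathfrak q$, and $\alpha$ acts on $I/I^2$ and on $K$ by the same formulas \eqref{eq: linear}. In particular, $\alpha$ is invertible on the Frattini quotient of $F$, so it is an automorphism. Since $S$ is noetherian, the increasing chain $\alpha^{-n}(\mathfrak q)$ stabilizes, and $\alpha(\mathfrak q)=\mathfrak q$. Thus $\alpha$ preserves $\QQ$ and $\Gamma$, and $\alpha^{-1}\varphi$ is admissible.
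\end{proof}

\begin{lemma}\label{lemma: integration}
Let $\theta$ be a unipotent Lie automorphism. There is an automorphism $\beta$ of the group $F$ which is admissible and satisfies $\overline\beta=\theta$.
\end{lemma}

\begin{proof}
We have $\theta(X_i)-X_i\in L_{\geq2}$. By Lemmas \ref{lemma: integrality}(2) and \ref{lemma: commutator}, there are $w_i\in\gamma_2$ such that $E(\theta(X_i))=\mu(w_i)E(X_i)$. Let $\beta(x_i)=w_ix_i$. This endomorphism is the identity on $F/\gamma_2$, so it is an admissible automorphism. Finally, $\mu\beta(x_i)=E(\theta(X_i))=\theta\mu(x_i)$ for all $i$.
\end{proof}

\section{The modular isomorphism problem}

We combine the two previous sections to prove the main theorem. We then apply it to finite $p$-groups and to cochain algebras, and we end with an example which marks a limit of the method.

\subsection{The main theorem}

\begin{theorem}\label{thm: groups}
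Let $G,H$ be finitely generated pro-$p$ groups. The following assertions are equivalent.
\begin{enumerate}
\item The algebras $A(G)$ and $A(H)$ are isomorphic.
\item The groups $G/N(G)$ and $H/N(H)$ are isomorphic.
\end{enumerate}
They hold whenever $\Fp[[G]]\cong\Fp[[H]]$, and they imply $G/D_{p+1}(G)\cong H/D_{p+1}(H)$.
\end{theorem}

\begin{proof}
Let $J_n=\sum_{a+b=n-2}I^aJI^b\subset\Lambda$. By induction on $n\geq2$, we have $\gamma_n-1\subset J_n$. For $w\in\gamma_2$, we have $w^p-1=(w-1)^p\in J^p\subset J_{p+1}$. So $N-1\subset J_{p+1}$. Writing $G$ as a quotient of a free pro-$p$ group, we get $A(G)=A(G/N(G))$. Hence (2) implies (1).

\medskip

Conversely, let $f:A(G)\to A(H)$ be an isomorphism. Write $G/\gamma_2(G)$ as a product of non-trivial procyclic groups of orders $q_1,\dots,q_d$. The largest commutative quotient of $A(G)$ is $S/\mathfrak q$. Its associated graded algebra has Hilbert series
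\[
(1-z)^{-d}\prod_{q_i<\infty}(1-z^{q_i})~,
\]
which determines $d$ and the $q_i$. So $G$ and $H$ have isomorphic abelianizations. We can therefore choose surjections $\pi_G:F\to G$ and $\pi_H:F\to H$ whose kernels $R_G$ and $R_H$ satisfy $R_G\gamma_2=R_H\gamma_2=\Gamma$.

\medskip

Let $\rho_G:\Lambda\to A(G)$ and $\rho_H:\Lambda\to A(H)$ be the induced surjections, with kernels $\mathfrak r_G$ and $\mathfrak r_H$. We have
\[
\mathfrak r_G+J=\mathfrak r_H+J=\QQ\subset I^2~.
\]
Lifting the elements $f\rho_G(\xi_i)$ along $\rho_H$, we get an endomorphism $\varphi$ of $\Lambda$ with $\rho_H\varphi=f\rho_G$. It is invertible on $I/I^2$, so it is an automorphism. It satisfies $\varphi(\mathfrak r_G)=\mathfrak r_H$, and hence $\varphi(\QQ)=\QQ$. Let $\alpha$ be given by Lemma \ref{lemma: normalization}. Replacing $\pi_H$ by $\pi_H\alpha$ and $\varphi$ by $\alpha^{-1}\varphi$ preserves all the above properties. So we may assume that $\varphi$ is admissible.

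\medskip

Let $\RR_G$ and $\RR_H$ be the Lie ideals given by Proposition \ref{prop: model}. By \eqref{eq: equivariance},
\[
\overline\varphi(\langle\RR_G\rangle)=\overline\varphi\,\Psi(\mathfrak r_G)=\Psi(\mathfrak r_H)=\langle\RR_H\rangle~.
\]
Theorem \ref{thm: rigidity} provides a unipotent Lie automorphism $\theta$ with $\theta(\RR_G)=\RR_H$. By Lemma \ref{lemma: integration}, $\theta=\overline\beta$ for an admissible automorphism $\beta$ of $F$. By \eqref{eq: equivariance} again, $\nu\beta=\theta\nu$ on $\Gamma$. Therefore
\[
\beta(R_GN)=\beta\big(\nu^{-1}(E(\RR_G))\big)=\nu^{-1}(E(\RR_H))=R_HN~.
\]
So $\beta$ induces an isomorphism from $F/R_GN=G/N(G)$ to $F/R_HN=H/N(H)$.

\medskip

The last sentence of the theorem holds because $A(G)$ depends only on the algebra $\Fp[[G]]$, and because $D_{p+1}(G)=G^{p^2}N(G)$.
\end{proof}

\subsection{Finite $p$-groups}

\begin{corollary}\label{cor: MIP}
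Let $G$ be a finite $p$-group with $\gamma_2(G)^p=\gamma_{p+1}(G)=1$. If $H$ is a group such that $\Fp G\cong\Fp H$, then $G\cong H$.
\end{corollary}

\begin{proof}
Comparing dimensions gives $|G|=|H|$. By Theorem \ref{thm: groups}, $G\cong H/N(H)$. So $N(H)=1$.
\end{proof}

\begin{corollary}\label{cor: families}
The conclusion of Corollary \ref{cor: MIP} holds when the finite $p$-group $G$ is:
\begin{enumerate}
\item of exponent $p$ and class at most $p$;
\item metabelian of exponent $p$;
\item of maximal class and order at most $p^{p+1}$;
\item the unitriangular group $\mathrm{UT}_n(\mathbb F_{p^r})$, with $n\leq p+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) is immediate. Case (2) reduces to it, because a metabelian group of exponent $p$ has class at most $p$ by \cite{MW51}. A group of order at most $p^{p+1}$ has class at most $p$. If it has maximal class, then its commutator subgroup has exponent dividing $p$ by a theorem of N. Blackburn, see \cite[Section 3.3]{LM02}. This gives (3). In case (4) the class is $n-1$, and every $u\in\gamma_2(G)$ satisfies $u^p-1=(u-1)^p=0$ since $2p\geq n$.
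\end{proof}

\subsection{Cochain algebras}
The theorem has a homotopical reading. The cochains of a space form an $\mathcal E_\infty$-algebra, and the planar part of this structure is enough to recover the fundamental group up to weight $p$.

\begin{corollary}
Let $X,Y$ be pointed connected CW complexes of finite type. Suppose that $C^*(X;\Fp)$ and $C^*(Y;\Fp)$ are quasi-isomorphic as augmented dg associative algebras. Then
\[
\pi_1(X)/D_{p+1}(\pi_1(X))\cong\pi_1(Y)/D_{p+1}(\pi_1(Y))~.
\]
\end{corollary}

\begin{proof}
The degree zero cohomology of the bar construction of $C^*(X;\Fp)$ is a coalgebra. Its dual algebra is the completion of $\Fp[\pi_1(X)]$ at the augmentation ideal, see \cite{Sta75,Gad23}. This is the completed group algebra of the pro-$p$ completion of $\pi_1(X)$. The bar construction preserves quasi-isomorphisms, so Theorem \ref{thm: groups} applies. Finally, a finitely generated group and its pro-$p$ completion have the same quotient by $D_{p+1}$.
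\end{proof}

\subsection{Powers of commutators}
Our proof places all the power operations in the last step of the filtration, where they are annihilated by every product. This is what forces us to divide by $\gamma_2(G)^p$. For restricted Lie algebras, whose isomorphism problem is studied in \cite{Use10}, some restriction of this kind is necessary.

\begin{example}\label{ex: restricted}
Let $\kk$ be any field of characteristic $p$. For $c\in\{0,1\}$, let $\g_c$ be the restricted Lie algebra with basis $x_1,y_1,x_2,y_2,z,z'$ in which
\[
[x_1,y_1]=z~,\qquad[x_2,y_2]=z+cz'~,\qquad z^{[p]}=z'~,
\]
and in which the other brackets and $p$-th powers of basis elements vanish. Both are $p$-nilpotent of class two. They are not isomorphic, since $\dim[\g_c,\g_c]=1+c$. In the restricted enveloping algebras, $z+z'=z(1+z^{p-1})$, and $1+z^{p-1}$ is a central unit. So the substitution $y_2\mapsto(1+z^{p-1})y_2$ defines an isomorphism $u(\g_1)\cong u(\g_0)$.
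\end{example}

\begin{remark}
The isomorphism problem for $p$-nilpotent restricted Lie algebras thus has a negative answer at every prime. To remove the hypothesis $\gamma_2(G)^p=1$ from Corollary \ref{cor: MIP}, even in class two, one would have to use a property of group algebras which restricted enveloping algebras do not share. We do not know whether this can be done.
\end{remark}

\end{document}
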